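\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\infspec}{inf\,spec}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title{The BCS Critical Temperature at High Density\\ for General Potentials}
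\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the high--density asymptotics of the BCS critical temperature, including the prefactor, for every real potential $V\in L^{3/2}(\R^3)$. No symmetry or sign condition is needed. The formula involves the full Born series on the Fermi sphere. We then find the optimal $L^p$ conditions under which this series can be cut after one or two terms, which gives the formulas stated by Henheik for radial potentials. Under a mild attractivity condition, the second--order formula holds in $L^{9/5}$ for non--positive potentials, in $L^{9/4}$ for radial potentials, and in a weighted $L^3$ space in general. It fails below each of these exponents. The counterexamples also show that the hypotheses of the earlier theorems need to be corrected.
\\~\\
{\bfseries Keywords:} BCS theory, Critical Temperature, Born Series, Fourier Restriction
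\\
{\bfseries Mathematics subject classification:} 81Q10, 42B10, 82D55
\end{abstract}

\section{Introduction}
In Bardeen--Cooper--Schrieffer (BCS) theory \cite{bcs}, a Fermi gas with pair interaction $2V$, chemical potential $\mu$ and temperature $T$ is superconducting if the gap equation
\begin{equation}\label{eq:gap}
\Delta(\xi)=-\frac{1}{(2\pi)^{3/2}}\int_{\R^3}\hat V(\xi-\xi')\,\frac{\Delta(\xi')}{\mathcal E(\xi')}\tanh\Big(\frac{\mathcal E(\xi')}{2T}\Big)\,\D\xi',
\qquad \mathcal E(\xi)=\sqrt{(\xi^2-\mu)^2+|\Delta(\xi)|^2},
\end{equation}
has a non--zero solution. This happens exactly below a critical temperature $T_c$ \cite{hhss}. The asymptotics of $T_c$ are known at weak coupling \cite{fhns,hs081} and at low density \cite{hs08}, in both cases without symmetry assumptions on $V$.

The high--density limit $\mu\to\infty$ describes the descending side of a superconducting dome. Motivated by work of Langmann, Triola, and Balatsky \cite{langmann}, Henheik \cite{henheik} gave a first--order formula for $\log T_c$ in this limit for radial $V\in L^1\cap L^{3/2}$. For a smaller class of \emph{admissible} radial potentials he gave a second--order formula, which determines $T_c$ up to a factor $1+o(1)$. Henheik and Lauritsen \cite{hl} treated the energy gap for a subclass of these potentials. Both papers rely on the decomposition into angular momentum sectors (see \cite[Remark~8]{henheik}), and we know of no high--density asymptotics for non--radial potentials.

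Here we first prove a formula for $T_c$, with its prefactor, for all real $V\in L^{3/2}(\R^3)$ (Theorem~\ref{thm:all}). It contains a convergent Born series, and the two formulas of \cite{henheik} correspond to keeping one or two terms. Next, we give conditions under which these truncations are correct (Theorems~\ref{thm:attr} and~\ref{thm:sign}). Finally, we show that the exponents in these conditions are optimal (Theorem~\ref{thm:sharp}). For compactly supported potentials satisfying the attractivity condition \eqref{A} below, the smallest $p\ge3/2$ for which the formula holds for all $V\in L^p$ in a given class is as follows.
\begin{center}
\begin{tabular}{l|c|c}
class & first order & second order\\ \hline
$V\le0$, radial or not & $3/2$ & $9/5$\\
$V$ radial, of any sign & $2$ & $9/4$\\
$V$ arbitrary & $2$ & $3$
\end{tabular}
\end{center}
Some of our counterexamples satisfy the hypotheses of \cite{henheik}. We explain this in Remark~\ref{rmk:henheik}.

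The three second--order exponents come from three different ways in which a potential can concentrate. A well that is much narrower than the Fermi wavelength $\mu^{-1/2}$ acts through its full scattering length, as it does at low density. This gives $9/5$. Oscillation on the scale of the Fermi wavelength gives $9/4$. A tube of length one and width about $\mu^{-1/4}$, along which attraction and repulsion nearly cancel, gives $3$.

We state the results in Section~\ref{sec:results} and prove them in Section~\ref{sec:proofs}.

\section{Main Results}\label{sec:results}

\subsection{Preliminaries}
Throughout, $V\in L^{3/2}(\R^3)$ is real--valued, $V_\pm=\max(\pm V,0)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We use the linear characterization of $T_c$ from \cite{hhss}.

\begin{defi}{\rm (Critical temperature)}\\
Let $K_{T,\mu}$ be the Fourier multiplier with symbol $|\xi^2-\mu|/\tanh(|\xi^2-\mu|/2T)$. Then
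\[
T_c=\inf\{T>0 : K_{T,\mu}+V\ge0\}.
\]
\end{defi}

By scaling, $T_c/\mu$ is the critical temperature at chemical potential one of the potential
\[
V_\mu(x)=\mu^{-1}V(x/\sqrt\mu),\qquad \|V_\mu\|_p=\mu^{\frac{3}{2p}-1}\|V\|_p .
\]
For $r>0$ and $u\in L^2(\Sph^2)$ let
\[
(E_ru)(x)=(2\pi)^{-3/2}\int_{\Sph^2}\E^{\I r\omega\cdot x}u(\omega)\,\D\omega,\qquad P_r=E_rE_r^*,\qquad E=E_1,\qquad P=P_1 .
\]
Thus $P_r$ is convolution with $\sin(r|x|)/(2\pi^2r|x|)$, and the Fourier multiplier with symbol $f(|\xi|)$ equals $\int_0^\infty f(r)r^2P_r\,\D r$. By the Stein--Tomas theorem \cite{tomas,stein}, $E$ is bounded from $L^2(\Sph^2)$ to $L^q(\R^3)$ for $4\le q\le\infty$. The regular part of $K_{T,1}^{-1}$ at $T=0$ is the quadratic form
\begin{equation}\label{eq:M}
M=\int_0^\infty\Big(\frac{r^2}{|r^2-1|}\,(P_r-P)+P\Big)\,\D r .
\end{equation}
It defines a bounded operator from $L^{6/5}$ to $L^6$ (Lemma~\ref{lem:basic}). For real $U\in L^{3/2}$ we define the \emph{Born sums} and the bottom of their spectra by
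\begin{equation}\label{eq:born}
\B_n(U)=\sum_{j=0}^{n-1}E^*U(-MU)^jE,\qquad \beta_n(U)=\infspec\B_n(U),
\end{equation}
where $n=\infty$ is allowed if the series converges in norm. These operators are self--adjoint and compact on $L^2(\Sph^2)$, so $\beta_n\le0$. We put
\[
e_\mu=\frac{\beta_1(V_\mu)}{\sqrt\mu},\qquad b_\mu=\frac\pi2\,\frac{\beta_2(V_\mu)}{\sqrt\mu},\qquad \mathfrak b_\mu=\frac\pi2\,\frac{\beta_\infty(V_\mu)}{\sqrt\mu}.
\]
If also $V\in L^1$, a change of variables gives $\B_1(V_\mu)=\sqrt\mu\,\mathcal V_\mu$ and $\B_2(V_\mu)=\sqrt\mu\,(\mathcal V_\mu-\mathcal W_\mu)$ with the operators $\mathcal V_\mu,\mathcal W_\mu$ of \cite{henheik}. Hence $e_\mu$ and $b_\mu$ are the quantities used there.

Let $c_0=2-\gamma-\log(8/\pi)$, where $\gamma$ is Euler's constant. The first-- and second--order formulas are
\begin{align}
&\lim_{\mu\to\infty}\sqrt\mu\,e_\mu\log\frac{\mu}{T_c}=-1,\tag{I}\label{I}\\
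&\lim_{\mu\to\infty}\Big(\log\frac{\mu}{T_c}+\frac{\pi}{2\sqrt\mu\,b_\mu}\Big)=c_0 .\tag{II}\label{II}
\end{align}
Each of them includes the statement that $T_c>0$ for all large $\mu$.

\subsection{Results}
Our first theorem needs no further assumption on $V$.

\begin{thm}\label{thm:all}
Let $V\in L^{3/2}(\R^3)$ be real--valued. Then $T_c/\mu\to0$ as $\mu\to\infty$. For all large $\mu$ the series $\B_\infty(V_\mu)$ converges in norm, and $T_c>0$ if and only if $\mathfrak b_\mu<0$. In that case
\[
\Big|\log\frac{\mu}{T_c}+\frac{\pi}{2\sqrt\mu\,\mathfrak b_\mu}-c_0\Big|\le C\Big(\frac{T_c}{\mu}\Big)^{1/4},
\]
with $C$ independent of $\mu$.
\end{thm}

\noindent Thus, whenever $T_c$ is positive,
\[
T_c=\mu\Big(\frac8\pi\,\E^{\gamma-2}+o(1)\Big)\E^{\pi/(2\sqrt\mu\,\mathfrak b_\mu)} .
\]
If in addition $V\in L^p$ with $3/2<p\le2$, the proof gives $\sqrt\mu\,|\mathfrak b_\mu|\le C\mu^{\frac3{2p}-1}$. So $T_c\to0$, as is needed for a superconducting dome.

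To truncate the series we need a lower bound on the attraction, namely
\begin{equation}\tag{A}\label{A}
\limsup_{\mu\to\infty}\mu\,e_\mu<0 .
\end{equation}
This holds as soon as $V$ is attractive on average along some family of lines. The link between high--energy Born operators and line integrals of $V$ is familiar from scattering theory, see \cite{bp}.

\begin{prop}\label{prop:A}
Let $V_+\in L^1(\R^3)$. Suppose that for some $\omega\in\Sph^2$ we have $\int_\R V(y+z\omega)\,\D z<0$ for all $y$ in a subset of $\omega^\perp$ of positive measure. Then \eqref{A} holds. In particular, \eqref{A} holds if $0\ne V\le0$, and if $V\in L^1$ with $\int V<0$.
\end{prop}

We begin with potentials whose repulsive part is bounded and of short range.

\begin{thm}\label{thm:attr}
Assume \eqref{A} and $V_+(x)\le C\langle x\rangle^{-\sigma}$ for some $\sigma>1$. Then \eqref{I} holds. If moreover $V\in L^{9/5}(\R^3)$, then \eqref{II} holds.
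\end{thm}

\noindent In particular, \eqref{I} holds for every non--zero $V\le0$. The next theorem allows repulsive singularities.

\begin{thm}\label{thm:sign}
Assume \eqref{A}.
\begin{itemize}
\item[(a)] If $V\in L^2(\R^3)$, then \eqref{I} holds.
\item[(b)] If $V\in L^{9/4}(\R^3)$ is radial, then \eqref{II} holds.
\item[(c)] If $\langle x\rangle^\sigma V\in L^3(\R^3)$ for some $\sigma>1/3$, then \eqref{II} holds.
\end{itemize}
\end{thm}

None of the numbers $9/5$, $2$, $9/4$, $3$ and $1/3$ can be lowered, and \eqref{A} cannot be replaced by $e_\mu<0$ in the statements about \eqref{I}.

\begin{thm}\label{thm:sharp}
Let $p\ge3/2$. In each of the cases (a)--(d) there is a potential $V\in L^p(\R^3)$ that is supported in the unit ball, satisfies \eqref{A}, and has the stated properties.
\begin{itemize}
\item[(a)] For $p<9/5$: $-V$ is non--negative and symmetric decreasing, and \eqref{II} fails.
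\item[(b)] For $p<2$: $V$ is radial, and \eqref{I} fails.
\item[(c)] For $p<9/4$: $V$ is radial, and \eqref{II} fails.
\item[(d)] For $p<3$: \eqref{II} fails.
\end{itemize}
Moreover:
\begin{itemize}
\item[(e)] For $0\le\sigma<1/3$, \eqref{II} fails for some $V\in L^1\cap L^\infty$ with \eqref{A} and $\langle x\rangle^\sigma V\in L^3$.
\item[(f)] \eqref{I} fails for some radial Schwartz function $V$ with $e_\mu<0$ for all large $\mu$.
\end{itemize}
\end{thm}

\noindent We do not decide the borderline weight $\sigma=1/3$.

Stronger singularities are allowed if they come with a stronger attraction at all large $\mu$.

\begin{prop}\label{prop:power}
Let $0<\alpha<1$, and suppose that $\|E^*|V_\mu|E\|\le C\mu^{-\alpha}$ and $\sqrt\mu\,e_\mu\le-c\mu^{-\alpha'}$ for all large $\mu$, where $c>0$. Then \eqref{I} holds if $\alpha'<2\alpha$, and \eqref{II} holds if $2\alpha'<3\alpha$.
\end{prop}

\begin{rmk}{\rm (Relation to \cite{henheik})}\label{rmk:henheik}\\
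Theorem~2 of \cite{henheik} asserts \eqref{I} for radial $V\in L^1\cap L^{3/2}$ with $e_\mu<0$ for large $\mu$. Parts (b) and (f) of Theorem~\ref{thm:sharp} are counterexamples. The proof in \cite{henheik} discards a term of small norm from the Birman--Schwinger operator. If $V$ changes sign, the remaining term is not self--adjoint and its norm can be large, so this step can move the spectrum.

Theorem~7 of \cite{henheik} asserts \eqref{II} for admissible potentials \cite[Definition~5]{henheik}. For $5/3<p<9/5$, the potential in Theorem~\ref{thm:sharp}(a) is admissible. Indeed, $V_+=0$, $V_-$ equals its rearrangement, and $s^*=\sup\{s:|x|^{-s}V\in L^1\}>1$ by H\"older's inequality. The step that fails is \cite[Lemma~13]{henheik}, which claims $e_\mu\le-c_\delta\,\mu^{-\min(s^*+\delta,2)/2}$ for all large $\mu$. Its proof uses $\int_{|x|<r}V_-\ge c\,r^{s^*+\delta}$, which in general holds only along a sequence $r\to0$.

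For every admissible potential that does obey this bound on $e_\mu$, formula \eqref{II} follows from Proposition~\ref{prop:power}, and condition (d) of admissibility is not needed. In the notation of \cite[Lemma~12]{henheik}, one takes $\alpha=\beta^*_{3/2}-\frac12-\delta$ and $\alpha'=\frac12(\min(s^*,2)-1)+\delta$, and uses $3\beta_{3/2}^*>\min(s^*,2)+\frac12$.
\end{rmk}

\begin{rmk}{\rm (Methods)}\\
The reduction to an operator on the Fermi sphere is due to Frank, Hainzl, Naboko, and Seiringer \cite{fhns} and to Hainzl and Seiringer \cite{hs081,hs10}. Cuenin and Merz \cite{cm} combined it with the Stein--Tomas theorem at weak coupling and discussed higher orders. This was suggested in \cite[Remark~9]{henheik} as a way to drop the $L^1$ condition. Our substitute for radial symmetry is the bound \eqref{eq:Xbound}. It controls the regular part of the Birman--Schwinger operator by its singular part and a local term.
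\end{rmk}

\section{Proofs}\label{sec:proofs}
We write $k=\sqrt\mu$. The letters $c$ and $C$ denote positive constants that do not depend on $\mu$. For real $U\in L^{3/2}$ let $w=|U|$, and let $J=\sgn U$, with $J=1$ where $U=0$. Put
\[
A=w^{1/2}E,\qquad X=w^{1/2}Mw^{1/2},\qquad a(U)=\|A\|^2,\qquad \kappa(U)=\|w^{1/2}(1-\nabla^2)^{-1/2}\|^2 .
\]
Both $a$ and $\kappa$ are homogeneous, subadditive and monotone in $w$. The Stein--Tomas and Sobolev inequalities give
\begin{equation}\label{eq:Lp}
a(U)\le C\|U\|_p\quad(1\le p\le2),\qquad \kappa(U)\le C\|U\|_p\quad(3/2\le p\le\infty).
\end{equation}
The operator $A$ is Hilbert--Schmidt for $U\in L^1$, and hence compact in general. We also use the trace bound $\int_{|x|\le R}|Eu|^2\le CR\|u\|^2$ from \cite{ah}. Combining it with the $L^4$ bound by H\"older's inequality, we get
\begin{equation}\label{eq:local}
a(U)\le CR^{1-2/p}\|U\|_p\qquad\text{if $U$ is supported in $\{|x|\le R\}$ and $2\le p\le\infty$.}
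\end{equation}
Summing the case $p=\infty$ over dyadic shells shows that
\begin{equation}\label{eq:short}
a(V_\mu)+\kappa(V_\mu)\le C/k\qquad\text{if } |V(x)|\le C\langle x\rangle^{-\sigma},\ \sigma>1,\ k\ge1 .
\end{equation}
Since $\|V_\mu\|_{3/2}=\|V\|_{3/2}$, approximation and \eqref{eq:Lp} give $a(V_\mu)+\kappa(V_\mu)\to0$ for every $V\in L^{3/2}$.

For $0<t\le1$ let $G_t=K_{t,1}^{-1}$, with radial symbol $G_t(r)$, and let $G_0(r)=|r^2-1|^{-1}$. Then
\begin{equation}\label{eq:G0Gt}
0\le G_0(r)-G_t(r)\le\frac{2\,\E^{-|r^2-1|/t}}{|r^2-1|}.
\end{equation}
We split
\[
G_t=m(t)P+M_t,\qquad m(t)=\int_0^\infty\big(r^2G_t(r)-1\big)\,\D r .
\]
It follows from \cite[Lemma~1]{hs081} that $m(t)+\log t\to-c_0$ as $t\to0$. For $t'<t$, the substitution $s=r^2-1$ and Frullani's integral give $m(t')-m(t)=\log(t/t')+O(t)$. Therefore
\begin{equation}\label{eq:m}
m(t)=\log(1/t)-c_0+O(t).
\end{equation}

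Finally, we dominate $G_t$ by averages of translates of the sphere, a standard device in restriction theory (see, e.g., \cite{bs}). For $j\ge0$ let $Q_j$ be the convolution operator whose kernel is that of $P$ multiplied by $\E^{-|x|^2/4^j}$. With a Gaussian probability density $\nu$,
\begin{equation}\label{eq:Q}
Q_j=\int_{\R^3}\E^{\I2^{-j}\zeta\cdot x}\,P\,\E^{-\I2^{-j}\zeta\cdot x}\,\nu(\zeta)\,\D\zeta .
\end{equation}
The symbol of $Q_j$ is $8^j\int_{\Sph^2}\nu(2^j(\xi-\omega))\,\D\omega$. It lies between $0$ and $C2^j$, and it is at least $c2^j$ for $||\xi|-1|\le2^{-j}$. Since $G_t(r)\le\min(1/t,G_0(r))$, a comparison of symbols gives
\begin{equation}\label{eq:dom}
0\le G_t\le C(1-\nabla^2)^{-1}+C\sum_{1\le2^j\le1/t}Q_j .
\end{equation}

\begin{lem}\label{lem:basic}
The operator $M$ is bounded from $L^{6/5}$ to $L^6$, and $\|M_t-M\|_{6/5\to6}\le Ct^{1/3}$. Its convolution kernel differs from $\E^{-|x|}/(4\pi|x|)$ by a bounded function. For $U\ne0$,
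\begin{equation}\label{eq:Xbound}
\|X\|\le C\kappa(U)+Ca(U)\log\Big(2+\frac{\|U\|_{3/2}}{a(U)}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $|r-1|\le1/2$. The explicit kernel gives $\|P_r-P\|_{1\to\infty}\le C|r-1|$, and the Stein--Tomas theorem gives $\|P_r-P\|_{4/3\to4}\le C$. By interpolation, $\|P_r-P\|_{6/5\to6}\le C|r-1|^{1/3}$. For all $r>0$ we have $\|P_r\|_{6/5\to6}=C/r$ by scaling. So by \eqref{eq:G0Gt} the operator
\begin{equation}\label{eq:MMt}
M-M_t=\int_0^\infty r^2\big(G_0(r)-G_t(r)\big)(P_r-P)\,\D r
\end{equation}
has norm at most $Ct^{1/3}$. Moreover, $M_t$ is bounded by Sobolev's inequality. The claim about the kernel follows from the $L^1\to L^\infty$ bounds and
\[
M-(1-\nabla^2)^{-1}=\frac\pi2P+\int_0^\infty\Big(\frac{r^2}{|r^2-1|}-\frac{r^2}{r^2+1}\Big)(P_r-P)\,\D r .
\]
By \eqref{eq:Q}, $\|w^{1/2}Q_jw^{1/2}\|\le a(U)$. Writing $M=G_t-m(t)P+(M-M_t)$ and using \eqref{eq:dom}, we obtain for $t\le1/2$
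\[
\|X\|\le C\kappa(U)+Ca(U)\log(1/t)+Ct^{1/3}\|U\|_{3/2}.
\]
Now choose $t=(2+\|U\|_{3/2}/a(U))^{-3}$.
\end{proof}

The right side of \eqref{eq:Xbound} is increasing in $a(U)$, so we may insert upper bounds for $a(U)$. For $U=V_\mu$ we get $\|X\|\to0$ as $\mu\to\infty$. The series in \eqref{eq:born} converges whenever $\|X\|<1$, and for $\|X\|\le1/2$ we have
\begin{equation}\label{eq:trunc}
\B_\infty=A^*(J+X)^{-1}A,\qquad|\beta_\infty-\beta_n|\le\|\B_\infty-\B_n\|\le2a\|X\|^n .
\end{equation}
Unless stated otherwise, $A$, $X$, $a$, $\kappa$, $\B_n$ and $\beta_n$ refer to $U=V_\mu$.

\subsection{Proof of Theorem \ref{thm:all}}
\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $t_c=T_c/\mu$. For fixed $t$ we have $\|w^{1/2}G_tw^{1/2}\|\le C_t\kappa\to0$, so $K_{t,1}+U\ge0$ for large $\mu$. Hence $t_c\to0$.

Let $X_t=w^{1/2}M_tw^{1/2}$. By Lemma~\ref{lem:basic} and \eqref{eq:m} there is $t_0>0$ such that $m(t)>0$ and $\|X_t\|\le1/2$ for all $t\in(0,t_0]$ and all large $\mu$. For these $t$, the operator $\T_t=A^*(J+X_t)^{-1}A$ is compact, self--adjoint and continuous in $t$, and
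\begin{equation}\label{eq:Tt}
\|\T_t\|\le2a,\qquad\|\T_t-\B_\infty\|\le Ct^{1/3}.
\end{equation}
By the Birman--Schwinger principle, $K_{t,1}+U$ has a kernel if and only if
\[
J+w^{1/2}G_tw^{1/2}=(J+X_t)\big(1+m(t)(J+X_t)^{-1}AA^*\big)
\]
has one. This happens if and only if $-1$ is an eigenvalue of $m(t)\T_t$.

Put $f(t)=1+m(t)\infspec\T_t$. For large $\mu$ we have $t_c<t_0$ and $f(t_0)>0$. The symbol of $K_{t,1}$ is strictly increasing in $t$, so $K_{t,1}+U$ has no kernel for $t>t_c$. Thus $f$ does not vanish on $(t_c,t_0]$, and it is positive there.

If $t_c=0$, we let $t\to0$ in $\T_t\ge-1/m(t)$ and find $\beta_\infty=0$.

Now let $t_c>0$. The bottom of the spectrum of the compact operator $G_t^{1/2}UG_t^{1/2}$ is continuous in $t$, so it equals $-1$ at $t=t_c$. Hence $K_{t_c,1}+U$ has a kernel and $f(t_c)\le0$. By continuity, $f(t_c)=0$. Now \eqref{eq:Tt} gives
\[
\beta_\infty=-\frac1{m(t_c)}+O(t_c^{1/3}).
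\]
For large $\mu$ this is negative, and $-1/\beta_\infty=m(t_c)+O(t_c^{1/3}m(t_c)^2)$. The claim follows from \eqref{eq:m}.
\end{proof}

As a consequence, if $\beta_\infty<0$ for all large $\mu$, then
\begin{equation}\label{eq:equiv}
\text{\eqref{I}}\iff\frac{\beta_1}{\beta_\infty}\to1,\qquad\qquad\text{\eqref{II}}\iff\frac1{\beta_2}-\frac1{\beta_\infty}\to0 .
\end{equation}
The implications from left to right also hold along any sequence $\mu\to\infty$ on which $\beta_\infty<0$. Condition \eqref{A} means that $\beta_1\le-c/k$ for large $k$.

\subsection{Proofs of Propositions \ref{prop:A} and \ref{prop:power}}
\begin{proof}[Proof of Proposition \ref{prop:A}]
We may assume that the direction is $e_3$, and we write $x=(y,z)\in\R^2\times\R$. Restricting $V_-$ to a large ball preserves the hypothesis and can only increase $e_\mu$. So we may assume $V\in L^1$.

Take a bounded set of positive measure on which $\int V(y,z)\,\D z<0$. Mollify its indicator function with a kernel whose Fourier transform lies in $C_c^\infty(\R^2)$. By dominated convergence this gives a function $h$ with $\hat h\in C_c^\infty(\R^2)$ and $\int V(x)|h(y)|^2\,\D x<0$.

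Write $\omega=(\omega_\perp,\omega_3)$, and let $u(\omega)=k\omega_3\hat h(k\omega_\perp)$ for $\omega_3>0$ and $u=0$ otherwise. Then $\|u\|\to\|h\|_2$, and
\[
k\,(Eu)(kx)=(2\pi)^{-3/2}\int_{\R^2}\hat h(\zeta)\,\E^{\I\zeta\cdot y+\I z\sqrt{k^2-\zeta^2}}\,\D\zeta .
\]
The modulus of the right side converges boundedly to $(2\pi)^{-1/2}|h(y)|$. Therefore
\[
k\langle u,\B_1u\rangle=\int V(x)\,|k\,(Eu)(kx)|^2\,\D x\longrightarrow\frac1{2\pi}\int V(x)|h(y)|^2\,\D x<0 .
\]
The two special cases follow from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:power}]
By \eqref{eq:Lp}, the bound $a(V_\mu)\le C\mu^{-\alpha}$ extends to all $\mu>0$. Scaling gives $\||V_\mu|^{1/2}E_r\|^2=a(V_{r^2\mu})/r$, so
\[
\kappa(V_\mu)\le\int_0^\infty\frac{r}{1+r^2}\,a(V_{r^2\mu})\,\D r\le C\mu^{-\alpha}.
\]
By \eqref{eq:Xbound} and \eqref{eq:trunc}, $|\beta_\infty-\beta_n|\le C\mu^{-(n+1)\alpha}(\log\mu)^n$ for $n=1,2$. Both claims now follow from \eqref{eq:equiv}.
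\end{proof}

\subsection{Proof of Theorem \ref{thm:attr}}
\begin{proof}[Proof of Theorem \ref{thm:attr}]
By \eqref{eq:short} and \eqref{A}, $a(U_+)\le C/k\le C|\beta_1|$. Since $\B_1=E^*U_+E-E^*U_-E$, we also have $a(U_-)\le|\beta_1|+a(U_+)$. Thus $|\beta_1|\le a\le C|\beta_1|$. As $\|X\|\to0$, \eqref{eq:trunc} shows that $\beta_1\sim\beta_2\sim\beta_\infty$, which proves \eqref{I}. It also gives
\[
\Big|\frac1{\beta_2}-\frac1{\beta_\infty}\Big|\le C\,\frac{\|X\|^2}{a}\le C\,\frac{\kappa^2}{a}+Ca\log^2\frac1a .
\]
So \eqref{II} follows once we show that $\kappa^2=o(a)$.

Testing $A$ on the function $u(\omega)=\E^{-\I\omega\cdot x}$ gives
\begin{equation}\label{eq:balls}
\sup_x\int_{|x'-x|\le1}w(x')\,\D x'\le Ca .
\end{equation}
Let $q$ be the supremum of the $L^{9/5}$ norms of $w$ over unit balls. By scaling and the absolute continuity of $\int|V|^{9/5}$, we have $q=o(k^{-1/3})$. For $0<\rho\le1$, Schur's test gives
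\[
\kappa\le\sup_x\int\frac{\E^{-|x-x'|}}{4\pi|x-x'|}\,w(x')\,\D x'\le C\rho^{1/3}q+C\,\frac a\rho .
\]
Here we used H\"older's inequality for $|x-x'|\le\rho$ and \eqref{eq:balls} elsewhere. The choice $\rho=\min(1,(a/q)^{3/4})$ yields $\kappa\le Ca+Ca^{1/4}q^{3/4}$. Since $a\ge c/k$,
\[
\kappa^2/a\le Ca+Cq^{3/2}a^{-1/2}\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sign}}
At the critical exponents we cannot afford the logarithm in \eqref{eq:Xbound}. We use two lemmas to avoid it, and prove them at the end of this subsection.

\begin{lem}\label{lem:end}
For $g\in L^{4/3}(\R^3)$ and $0<t\le1/2$,
\[
\langle g,G_tg\rangle\le C\|g\|_{4/3}^2+C\log(1/t)\,\|E^*g\|^2 .
\]
\end{lem}

\noindent For $E^*g=0$ this is an endpoint estimate that was posed as a question by Goldberg \cite{goldberg} and recently proved by Li, Song, Wang, and Wang \cite{lsww}. We need it for non--zero trace.

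For the second lemma let $0<t\le1$ and $0<\eta\le1$, and define the subadditive quantity
\[
\cN_{t,\eta}(U)=a(U)+\|w^{1/2}G_t^{1/2}\|^2+\sup_{0<|r-1|\le1/2}\Big(\frac{t}{|r-1|}\Big)^\eta\|w^{1/2}(E_r-E)\|^2 .
\]

\begin{lem}\label{lem:N}
We have $\|X+m(t)AA^*\|\le C_\eta\,\cN_{t,\eta}(U)$. Moreover, for some $\eta>0$,
\[
\cN_{t,\eta}(V_\mu)=o(k^{-2/3})
\]
holds with $t=1$ in case (b) of Theorem~\ref{thm:sign}, and with $t=1/k$ in case (c).
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
(a) We have $\|U\|_2=k^{-1/2}\|V\|_2$. Approximating $V$ in $L^2$ and using \eqref{eq:Lp} and \eqref{eq:short}, we get $a=o(k^{-1/2})$. Also $\|X\|\le Ck^{-1/2}\log k$, so $\beta_\infty-\beta_2=o(1/k)$ by \eqref{eq:trunc}.

For a unit vector $u$ let $g=UEu$. Then $E^*g=\B_1u$, $\|g\|_{6/5}\le C$, and $\|g\|_{4/3}^2\le\|U\|_2\,a=o(1/k)$. Lemmas~\ref{lem:basic} and~\ref{lem:end} with $t=k^{-6}$ give, uniformly in $u$,
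\[
|\langle u,(\B_2-\B_1)u\rangle|=|\langle g,Mg\rangle|\le C\log k\,\|\B_1u\|^2+o(1/k).
\]
Since $\|\B_1\|\log k\to0$, the functions $s\mapsto s\pm Cs^2\log k$ are increasing on the spectrum of $\B_1$. Hence $\beta_2=(1+o(1))\beta_1+o(1/k)$. With \eqref{A} this proves $\beta_\infty\sim\beta_1$.

(b), (c) Take $t$ and $\eta$ from Lemma~\ref{lem:N}, and write $\eps=\cN_{t,\eta}(V_\mu)$ and $m=m(t)=O(\log k)$. Let
\[
Y=X+mAA^*,\qquad\T=A^*(J+Y)^{-1}A,\qquad\beta=\infspec\T .
\]
Then $\|Y\|+\|\T\|\le C\eps$, and $R=\B_1-\T$ has norm $O(\eps^2)$. By \eqref{A}, $\beta\le-c/k$, and so $\eps^3=o(\beta^2)$. The resolvent identity gives $\B_\infty=\T(1-m\T)^{-1}$. Therefore $\beta_\infty<0$ and $1/\beta_\infty=1/\beta-m$. On the other hand,
\[
\B_2=A^*(J-JYJ)A+m\B_1^2=\T+m(\T+R)^2+O(\eps^3).
\]
Since $\pm(\T R+R\T)\le\eps^{1/2}\T^2+\eps^{-1/2}R^2$, the operator $\B_2$ lies between the two operators
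\[
\T+(m\pm|m|\eps^{1/2})\T^2\pm C\eps^3 .
\]
These are increasing functions of $\T$ on its spectrum. Hence $\beta_2=\beta+(m+o(1))\beta^2$. As $m^2\beta\to0$, we get $1/\beta_2=1/\beta-m+o(1)$, and \eqref{II} follows from \eqref{eq:equiv}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:end}]
We use the atomic decomposition of Keel and Tao \cite[Lemma~5.1]{kt}. It gives $g=\sum_{i\in\mathbb Z}g_i$, where $g_i$ is supported on a set of measure at most $C4^i$, $|g_i|\le\lambda_i4^{-3i/4}$, and $\sum_i\lambda_i^{4/3}\le C\|g\|_{4/3}^{4/3}$. Put
\[
g_j^-=\sum_{i\le j}g_i,\qquad g_j^+=g-g_j^-,\qquad d_j=\sum_i\lambda_i4^{-|i-j|/20}.
\]
Then $\sum_jd_j^2\le C\|g\|_{4/3}^2$. From $\|g_i\|_q\le C\lambda_i4^{i(1/q-3/4)}$ we obtain
\[
2^{-j/2}\|g_j^-\|_1+4^{-j/20}\|g_j^-\|_{5/4}+4^{j/20}\|g_j^+\|_{10/7}+2^{j/2}\|g_j^+\|_2\le Cd_j .
\]
We have $0\le Q_j\le C2^j$, and the kernel of $Q_j-P$ is bounded by $C2^{-j}$. Hence
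\[
\langle g,Q_jg\rangle\le2\langle g_j^+,Q_jg_j^+\rangle+2\langle g_j^-,Q_jg_j^-\rangle\le Cd_j^2+2\|E^*g_j^-\|^2 .
\]
The operator $P$ is bounded from $L^p$ to $L^q$ if $6/5<p<3/2$ and $1/p-1/q=1/2$ \cite[Proposition~2.1]{bs}. With $(p,q)=(10/7,5)$ this gives
\[
\|E^*g_j^-\|^2\le\|E^*g\|^2+2|\langle g_j^-,Pg_j^+\rangle|\le\|E^*g\|^2+Cd_j^2 .
\]
Now sum over $j$ in \eqref{eq:dom}, and use that $(1-\nabla^2)^{-1}$ maps $L^{4/3}$ to $L^4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:N}]
Write $\cN=\cN_{t,\eta}(U)$. We have $M+m(t)P=G_t+(M-M_t)$, and we estimate the integral \eqref{eq:MMt}. For $|r-1|\le1/2$ and $s=|r-1|/t$,
\[
\|w^{1/2}(P_r-P)w^{1/2}\|\le(2s^{\eta/2}+s^\eta)\,\cN .
\]
By \eqref{eq:G0Gt} this range contributes at most $C_\eta\cN$. For $|r-1|>1/2$ we have $0\le G_0-G_t\le CG_t$. In this range the terms with $P_r$ therefore add up to an operator between $0$ and $CG_t$, and the terms with $P$ add up to a bounded multiple of $P$. This proves the first claim.

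In case (b), spherical harmonics give
\[
\|w^{1/2}(E_r-E)\|^2=\frac1{2\pi^2}\sup_{\ell\ge0}\int w(x)\,\big|j_\ell(r|x|)-j_\ell(|x|)\big|^2\,\D x ,
\]
and the same formula with $j_\ell(|x|)^2$ in the integrand gives $a(U)$. Uniformly in $\ell$, the spherical Bessel functions satisfy
\[
|j_\ell'(s)|\le1,\qquad|j_\ell(s)|\le Cs^{-5/6},\qquad\int_0^\infty|j_\ell(s)|^qs^2\,\D s\le C_q\quad(3<q\le4),
\]
see \cite{landau,stempak} or \cite[Proposition~16]{henheik}. The first two bounds give $|j_\ell(rs)-j_\ell(s)|\le C|r-1|^{5/11}$. We interpolate this with the third bound for $q=16/5$. It follows that the norms of $j_\ell(r|x|)-j_\ell(|x|)$ in $L^{18/5}(\R^3)$ and $L^{10/3}(\R^3)$ are at most $C|r-1|^{\eta/2}$, for some $\eta>0$. By H\"older's inequality and \eqref{eq:Lp}, $\cN_{1,\eta}(U)\le C\|U\|_p$ for radial $U$ and $p\in\{9/4,5/2\}$. For $U=V_\mu$ these bounds are $Ck^{-2/3}\|V\|_{9/4}$ and $Ck^{-4/5}\|V\|_{5/2}$. Approximating $V$ by radial functions in $L^{5/2}$ proves the claim.

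In case (c), let $U$ be supported in $\{|x|\le R\}$ with $R\ge1/t$, and let $p\in\{3,\infty\}$. From $\partial_rE_ru=\I x\cdot E_r(\omega u)$ and \eqref{eq:local} we get
\[
\|w^{1/2}(E_r-E)\|^2\le C\min(1,R|r-1|)^2\,R^{1-2/p}\|U\|_p .
\]
Interpolation between $\|Q_j\|_{2\to2}\le C2^j$ and $\|Q_j\|_{4/3\to4}\le C$ gives $\|w^{1/2}Q_jw^{1/2}\|\le C2^{j(1-2/p)}\|U\|_p$. Together with \eqref{eq:dom}, these bounds yield
\[
\cN_{t,\eta}(U)\le C(Rt)^\eta R^{1-2/p}\|U\|_p .
\]
Take $t=1/k$, $p=3$ and $\eta<\sigma-1/3$, and sum over dyadic shells with radii $R=2^jk$. This gives $\cN_{1/k,\eta}(V_\mu)\le Ck^{-2/3}\|\langle x\rangle^\sigma V\|_3$. For bounded $V$ with compact support, $p=\infty$ gives the bound $C/k$. The claim follows by approximation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
We will use the following multilinear bound. If $a(U_i)+\kappa(U_i)\le\lambda_i$ and $\|U_i\|_{3/2}\le k^C\lambda_i$ for $i=1,\dots,n$, then
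\begin{equation}\label{eq:multi}
\|E^*U_1MU_2\cdots MU_nE\|\le C_n(\log k)^{n-1}\lambda_1\cdots\lambda_n .
\end{equation}
To see this, apply \eqref{eq:Xbound} to $w=\sum_i|U_i|/\lambda_i$ and note that $|U_i|\le\lambda_iw$.

The non--radial examples rest on the next lemma, which we prove in Section~\ref{sec:tube}. It provides a potential $\Phi$ on a tube whose first Born term is almost non--negative. On the almost null vectors that pass through the tube, its third Born term is of order one.

\begin{lem}\label{lem:tube}
Fix $0<\eta<1/10$. There are $c_1,C>0$ such that for all large $L$ there are real functions $\Phi,\Psi$ with $|\Phi|+|\Psi|\le C/L$, supported in
\[
\cZ=\{(y,z)\in\R^2\times\R:\ |y|\le10L^{1/2+\eta},\ |z|\le10L\},
\]
with the following properties for the functions $\psi=Eu$, $\|u\|=1$.
\begin{itemize}
\item[(i)] Every $\psi$ satisfies $\int\Phi|\psi|^2\ge-CL^{-4/5}$.
\item[(ii)] Some $\psi$ satisfies $\int\Phi|\psi|^2\le CL^{-4/5}$ and $\int\Psi|\psi|^2\ge2c_1$.
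\item[(iii)] If $\int\Phi|\psi|^2\le L^{-1/5}$ and $\int\Psi|\psi|^2\ge c_1$, then $\int\Phi\,|M\Phi\psi|^2\ge1$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Parts (a)--(e) use Baire's theorem in a complete metric space $\mathcal X$. In (a)--(d), $\mathcal X$ consists of the real functions in $L^p$ that are supported in the unit ball and have the stated sign and symmetry. In (e), it is the closure of the bounded real functions with compact support in the norm $\|V\|_1+\|V\|_\infty+\|\langle x\rangle^\sigma V\|_3$.

Let $\mathcal O_n$ be the set of $V\in\mathcal X$ for which there is $\mu>n$ with $\|X\|<1$, $\beta_\infty<0$, and
\[
\beta_1/\beta_\infty<1/2\quad\text{in case (b)},\qquad\qquad\beta_2<0\ \text{ and }\ |1/\beta_2-1/\beta_\infty|>n\quad\text{otherwise}.
\]
For fixed $\mu$, the operator $X$ and each term of the Born series depend continuously on $V\in L^{3/2}$, and the series converges locally uniformly where $\|X\|<1$. So $\mathcal O_n$ is open. If all $\mathcal O_n$ are dense, their intersection meets the non--empty open set $\{\int V<0\}$. Any $V$ in both sets is a counterexample, by Proposition~\ref{prop:A} and \eqref{eq:equiv}.

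To prove density, fix a bounded $V^0\in\mathcal X$ with compact support. Such potentials are dense. We construct $W$, depending on $k$, such that $W\to0$ in $\mathcal X$, and such that $V^0+W\in\mathcal O_n$ for large $k$, with $\mu=k^2$. In each case
\[
U=(V^0+W)_\mu=U_0+U_1,\qquad a(U_0)+\kappa(U_0)\le C/k ,
\]
by \eqref{eq:short}. Unless stated otherwise, $U_0=V^0_\mu$ and $W(x)=k^2U_1(kx)$. The number $\eta>0$ is small, depending on $p$ or $\sigma$.

\medskip\noindent\emph{Part (a).} Let $s=k^{-1/2}$, $\delta=k^{-1/2+\eta}$ and $U_1=-\delta s^{-2}1_{\{|x|\le s\}}$. Then $\|W\|_p=Ck^{\frac52-\frac9{2p}+\eta}\to0$. Write $w_i=|U_i|$, so that $w=w_0+w_1$. By \eqref{eq:Lp} and \eqref{eq:balls}, $a$ is comparable to $s\delta=k^{-1+\eta}$, and $\kappa\le C\delta$. Thus $\|X\|\le C\delta$, and $\beta_2\sim\beta_\infty\sim-a$.

Let $u$ be a normalized ground state of $\B_2=-A^*(1+X)A$. Since $\B_\infty=\B_2-A^*X(1-X)^{-1}XA$,
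\[
\beta_\infty\le\beta_2-\tfrac12\|XAu\|^2 .
\]
We have $\|Au\|^2\ge cs\delta$ and $\|w_0^{1/2}Eu\|^2\le C/k$, so $\|w_1^{1/2}Eu\|^2\ge cs\delta$. As $\nabla Eu$ is bounded, it follows that $|Eu(0)|\ge c$ and $Eu(x)=(1+O(s))Eu(0)$ for $|x|\le s$. The kernel estimate in Lemma~\ref{lem:basic} now gives $|Mw_1Eu|\ge c\delta$ for $|x|\le s$. Therefore
\[
\|XAu\|\ge\|w_1^{1/2}Mw_1Eu\|-\|X\|\,\|w_0^{1/2}Eu\|\ge c\delta(s\delta)^{1/2}-C\delta k^{-1/2}\ge\tfrac c2\,\delta(s\delta)^{1/2}.
\]
We conclude that $|1/\beta_2-1/\beta_\infty|\ge c\delta/s=ck^\eta$.

\medskip\noindent\emph{Parts (b) and (c).} Let $\phi$ be a radial Schwartz function such that $\hat\phi(\xi)$ is negative for $3<|\xi|<4$ and zero elsewhere. Then $E^*\phi E=0$. Let $u_0$ be the positive constant function of norm one on $\Sph^2$, and let $g=\phi Eu_0$. Its Fourier transform is negative for $2<|\xi|<5$ and zero elsewhere, and $\widehat{Mg}=\hat g/(\xi^2-1)$. Computing in Fourier space, we find
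\[
\langle g,Mg\rangle>0,\qquad\int\phi\,|Mg|^2<0 .
\]
In both parts we take $W(x)=k^2U_1(kx)1_{\{|x|\le1\}}$. The tail of $U_1$ that is cut off is smaller than any power of $1/k$ in $L^{3/2}$, and we absorb it into $U_0$.

For (b) let $U_1=\delta\phi$ with $\delta=k^{-1/2+\eta}$. Then $\|W\|_p\le Ck^{2-3/p}\delta\to0$, and $\B_1=E^*U_0E=O(1/k)$. By \eqref{eq:trunc} and \eqref{eq:multi},
\[
\beta_\infty\le\langle u_0,\B_\infty u_0\rangle=-\delta^2\langle g,Mg\rangle+o(\delta^2).
\]
Hence $\beta_1/\beta_\infty\to0$.

For (c) let $U_1=\delta\phi-\tau\E^{-|x|^2}$, where
\begin{equation}\label{eq:deltatau}
\delta=k^{-2/3+\eta},\qquad\tau=k^{-1+\eta}.
\end{equation}
Again $\|W\|_p\le Ck^{2-3/p}\delta\to0$. Both $\B_2$ and $\B_\infty$ equal $-\tau E^*\E^{-|x|^2}E+o(\tau)$ in norm. The operator $E^*\E^{-|x|^2}E$ has a positive, rotation invariant kernel, so its top eigenvalue is simple with eigenvector $u_0$. Thus $\beta_2$ and $\beta_\infty$ are comparable to $-\tau$, and the ground state $u$ of $\B_2$ tends to $u_0$ up to a phase. By \eqref{eq:trunc} and \eqref{eq:multi},
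\[
\beta_\infty-\beta_2\le\langle u,(\B_\infty-\B_2)u\rangle=\delta^3\int\phi\,|Mg|^2+o(\delta^3)\le-c\delta^3 .
\]
So $|1/\beta_2-1/\beta_\infty|\ge c\delta^3/\tau^2=ck^\eta$.

\medskip\noindent\emph{Parts (d) and (e).} Let $U_1=\delta\Phi-\tau\Psi$, with $\delta,\tau$ from \eqref{eq:deltatau} and $\Phi,\Psi$ from Lemma~\ref{lem:tube}.

For (d) take $L=k/20$. Then $W$ is supported in a subset of the unit ball of measure $Ck^{-1+2\eta}$, and $|W|\le Ck^{1/3+\eta}$. For (e) take $L=k^{7/5}$. Then $W$ is supported in a subset of $\{|x|\le Ck^{2/5}\}$ of measure at most $Ck^{-1/5+3\eta}$, and $|W|\le Ck^{-1/15+\eta}$. In both cases $W\to0$ in $\mathcal X$ if $\eta$ is small.

By \eqref{eq:Lp} and \eqref{eq:local}, $a+\kappa$ is bounded on $\Phi$ and on $\Psi$. So $\B_2$ and $\B_\infty$ both equal $E^*U_1E+o(\tau)$. Since $\delta L^{-4/5}=o(\tau)$, properties (i) and (ii) give
\[
-C\tau\le\beta_\infty\le-2c_1\tau+o(\tau),
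\]
and the same holds for $\beta_2$. Let $u$ be a normalized ground state of $\B_\infty$, and let $\psi=Eu$. Then
\[
\delta\int\Phi|\psi|^2-\tau\int\Psi|\psi|^2\le-2c_1\tau+o(\tau).
\]
By (i) this implies $\int\Psi|\psi|^2\ge c_1$. It also implies $\int\Phi|\psi|^2\le C\tau/\delta\le L^{-1/5}$. By (iii), \eqref{eq:trunc} and \eqref{eq:multi},
\[
\beta_\infty-\beta_2\ge\langle u,(\B_\infty-\B_2)u\rangle=\delta^3\int\Phi\,|M\Phi\psi|^2+o(\delta^3)\ge\delta^3/2 .
\]
Once more, $|1/\beta_2-1/\beta_\infty|\ge ck^\eta$.

\medskip\noindent\emph{Part (f).} Let $W(x)=\E^{-|x|^2}-\frac12\E^{-2|x|^2}>0$, and write $\hat W(\xi)=f(v)$ with $v=\xi^2$. Then $f'(v)>0$ for large $v$. Define radial Schwartz functions $V$ and $Z$ by $\hat V=-(vf')'$ and $\hat Z=(v^2f')'$.

The operator $E^*W_\mu E\ge0$ has the kernel $(2\pi)^{-3/2}kf(v)$ with $v=k^2|\omega-\omega'|^2$. It commutes with the Laplace--Beltrami operator $\mathcal L\ge0$ on $\Sph^2$, which acts on functions of $v$ as $-\partial_v\,v(4k^2-v)\,\partial_v$. Using \eqref{eq:short}, we obtain
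\[
\B_1=\frac1{4k^2}\big(\mathcal L\,E^*W_\mu E-E^*Z_\mu E\big)\ge-Ck^{-3}.
\]
With $u_0$ as above and $g=V_\mu Eu_0$, integration over the sphere gives
\[
E_r^*g=\lambda(r)u_0,\qquad\lambda(r)=-\frac{1}{2\sqrt{2\pi}\,kr}\Big[vf'(v)\Big]_{v=k^2(r-1)^2}^{v=k^2(r+1)^2}.
\]
For large $k$, the eigenvalue $\lambda(1)$ of $\B_1$ is negative and exponentially small. In particular, $e_\mu<0$. On the other hand, $|\lambda(r)|\ge c/k$ when $k(r-1)$ lies in a suitable fixed compact interval in $(0,\infty)$. With $t=k^{-9}$, Lemma~\ref{lem:basic} gives
\[
\langle g,Mg\rangle\ge\int_0^\infty r^2G_t(r)\lambda(r)^2\,\D r-m(t)\lambda(1)^2-Ck^{-3}\ge ck^{-2}.
\]
So $\beta_2\le-ck^{-2}$. By \eqref{eq:short}, \eqref{eq:Xbound} and \eqref{eq:trunc}, $\beta_\infty-\beta_2=O(k^{-3}\log^2k)$. Hence $\beta_1/\beta_\infty\to0$, and \eqref{I} fails.
\end{proof}

\subsection{Proof of Lemma \ref{lem:tube}}\label{sec:tube}
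The potential $\Phi$ has a core with mean zero along the axis, surrounded by a repulsive shell. Waves that travel along the axis do not see the core to first order. All other waves that meet the core must cross the shell.

\begin{proof}[Proof of Lemma \ref{lem:tube}]
Let $D=L^{1/2+\eta}$ and $\theta=D/L$, so that $1/L\le\theta^2\le L^{-4/5}$. Define the core, its rim, and the shell by
\[
\cK=\{|y|\le3D,\ |z|\le L\},\qquad\cR=\cK\cap\{|y|\ge2D\},\qquad\cS=\cZ\cap\{|y|\ge D\}.
\]
We write $\|g\|_\Omega=L^{-1/2}\|g\|_{L^2(\Omega)}$. The trace bound gives $\|Eu\|_\cZ\le C\|u\|$. For $\psi=Eu$ with $\|u\|=1$ we put $\rho=\|\psi\|_\cS+\theta$.

\medskip\noindent\emph{Step 1: The shell controls oblique waves.}
Choose $O(L)$ smooth functions $\zeta_j\ge0$ on $\R^3$, supported in balls of radius $L^{-1/2}$ around points $\omega^j\in\Sph^2$. We require $|\partial^\alpha\zeta_j|\le C_\alpha L^{|\alpha|/2}$ and $\sum_j\zeta_j\le1$, with equality on $\Sph^2$. Let $\psi_0$ be the sum of $\zeta_j(-\I\nabla)\psi$ over the $j$ with $|\omega^j_\perp|\ge\theta$. Let $\psi_\pm$ be the sum over the remaining $j$ with $\pm\omega_3^j>0$. Then $\psi=\psi_0+\psi_++\psi_-$, and each term is annihilated by $H=-\nabla^2-1$. The trace bound gives
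\begin{equation}\label{eq:T0}
\|\psi_\pm\|_\cZ\le C,\qquad\|(\partial_z\mp\I)\psi_\pm\|_\cZ\le C\theta^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:T1}
\|\psi_0\|_\cK+\|\psi_\pm\|_\cR+\theta^{-1}\|\nabla_y\psi_\pm\|_\cR\le C\rho .
\end{equation}

Consider a symbol $\Gamma(\xi)=\sum_j\E^{\I x_j\cdot\xi}\tilde\zeta_j(\xi)$ with $|\Gamma|\le C$, where $\tilde\zeta_j$ obeys the same support condition and derivative bounds as $\zeta_j$. Let $\Omega\subset\cK$, and suppose that the $D$--neighborhood of each set $\Omega+x_j$ lies in $\cS$. The kernel of $\tilde\zeta_j(-\I\nabla)$ decays rapidly on the scale $L^{1/2}=DL^{-\eta}$, and $\psi$ is bounded. So $\Gamma(-\I\nabla)(1_{\cS^c}\psi)$ is smaller than any power of $1/L$ on $\Omega$. Applying Plancherel's theorem to $1_\cS\psi$, we get $\|\Gamma(-\I\nabla)\psi\|_\Omega\le C\rho$.

With $\Omega=\cR$, $x_j=0$, and $\tilde\zeta_j=\zeta_j$ or $\tilde\zeta_j=\theta^{-1}\xi_\perp\zeta_j$, this proves the last two bounds in \eqref{eq:T1}. For the first bound we sum over the $j$ with $|\omega_\perp^j|\ge\theta$. Let $s_j=6D/|\omega^j_\perp|\le6L$ and
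\[
\Gamma(\xi)=\sum_j\E^{\I s_j(\xi^2-1)/2}\zeta_j(\xi)=\sum_j\E^{\I s_j\omega^j\cdot\xi}\Big(\E^{-\I s_j}\,\E^{\I s_j|\xi-\omega^j|^2/2}\,\zeta_j(\xi)\Big).
\]
The first expression shows that $|\Gamma|\le1$ and $\Gamma(-\I\nabla)\psi=\psi_0$. In the second, the bracket obeys the required bounds because $s_j\le6L$. Finally, $\cK+s_j\omega^j\subset\{3D\le|y|\le9D,\ |z|\le7L\}$. This proves \eqref{eq:T1}.

\medskip\noindent\emph{Step 2: A conservation law.}
Fix $\chi\in C_c^\infty(\R^2)$ with $0\le\chi\le1$, equal to one for $|y|\le2$ and zero for $|y|\ge3$. For $f\in C_c^\infty((-1,1))$ write $[f](y,z)=f(z/L)\chi(y/D)$. The product rule, \eqref{eq:T0} and \eqref{eq:T1} give
\begin{equation}\label{eq:T2}
LH\big([f]\psi_\pm\big)=\mp2\I[f']\psi_\pm+r_1+r_2,\qquad\|r_1\|_\cK\le C_f\theta^2,\qquad\|r_2\|_\cR\le C_f\rho .
\end{equation}
Here $r_1=-2[f'](\partial_z\mp\I)\psi_\pm-L^{-1}[f'']\psi_\pm$ is supported in $\cK$. The term $r_2$ contains the derivatives of $\chi$ and is supported in $\cR$. To bound it we used $L\theta/D=1$ and $L/D^2\le1$.

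The left side of \eqref{eq:T2} is orthogonal to $\psi$ and to $\psi_0$. So $L^{-1}|\int[f']\,\overline{\psi'}\psi_\pm|\le C_f\rho^2$ for $\psi'\in\{\psi,\psi_0\}$. Moreover,
\[
|\psi|^2=\overline\psi\,(\psi_++\psi_-)+\overline{(\psi_++\psi_-)}\,\psi_0+|\psi_0|^2 .
\]
For real $f$ we conclude that
\begin{equation}\label{eq:T3}
\Big|\frac1L\int[f']\,|\psi|^2\Big|\le C_f\,\rho^2 .
\end{equation}

\medskip\noindent\emph{Step 3: The potentials.}
Fix $0\le h\in C_c^\infty((-1,1))$ with $\int h^2=1$. For a large integer $n$, to be chosen independently of $L$, let
\[
F(z)=h(z)(\sin nz+\sin2nz),\qquad\tilde F(z)=\tfrac12h(z)(\cos nz+\cos2nz).
\]
With the constant $C_F$ from \eqref{eq:T3}, set
\[
\Phi=\frac1L\big([F']+(2C_F+1)1_\cS\big),\qquad\Psi=\frac1L[h^2].
\]
By \eqref{eq:T3},
\begin{equation}\label{eq:T4}
\|\psi\|_\cS^2-2C_F\theta^2\le\int\Phi|\psi|^2\le(3C_F+1)\rho^2 .
\end{equation}
This proves (i).

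For (ii) let $u$ be a normalized multiple of $u_*(L^{1/2}\omega_\perp)1_{\{\omega_3>0\}}$, where $u_*\ge0$ is a fixed smooth bump with small support around $0$. Then $|\psi|\ge cL^{-1/2}$ for $|y|\le L^{1/2}$ and $|z|\le L$. So $\int\Psi|\psi|^2\ge2c_1$, with $c_1>0$ independent of $n$. For $x\in\cS$, the phase $y\cdot\omega_\perp+z\omega_3$ has gradient at least $L^\eta-C$ and bounded higher derivatives in the variable $L^{1/2}\omega_\perp$. Integration by parts shows that $\|\psi\|_\cS$ is smaller than any power of $1/L$. Now (ii) follows from \eqref{eq:T4}.

\medskip\noindent\emph{Step 4: The third Born term.}
Let $\psi$ be as in (iii). In this step $C$ is independent of $n$, and $o(1)$ refers to $L\to\infty$ at fixed $n$, uniformly in $\psi$. By \eqref{eq:T4}, $\rho=O(L^{-1/10})$. By \eqref{eq:T1} and \eqref{eq:T2},
\[
\Phi\psi=\frac\I2H\big([F]\psi_+-[F]\psi_-\big)+\frac rL ,
\]
where $r$ is supported in $\cZ$ and $\|r\|_\cZ=O(\rho)$. The bound \eqref{eq:Xbound} for $U=L^{-1}1_\cZ$ gives $\|Mr\|_\cZ/L\le C\log L\,\|r\|_\cZ=o(1)$. For $g\in C_c^\infty$ we have $E^*Hg=0$, and so $MHg=\lim_{t\to0}G_tHg=\sgn(H)g$. Hence, in the norm $\|\cdot\|_\cK$,
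\begin{equation}\label{eq:T5}
M\Phi\psi=\frac\I2\sgn(H)\big([F]\psi_+-[F]\psi_-\big)+o(1).
\end{equation}

Let $f(z)=h(z)\E^{\I jz}$ with $|j|\in\{n,2n\}$. By \eqref{eq:T2}, $\|(LH\mp2j)([f]\psi_\pm)\|_{\R^3}\le C+o(1)$. Since $|\sgn s-\sgn s_0|\le2|s-s_0|/|s_0|$, the spectral theorem gives
\[
\big\|(\sgn H\mp\sgn j)([f]\psi_\pm)\big\|_{\R^3}\le C/n+o(1).
\]
We expand $F$ in these four functions $f$. Then the main term of \eqref{eq:T5} equals $[\tilde F](\psi_++\psi_-)$ up to an error $C/n+o(1)$. Using \eqref{eq:T1} again, we obtain
\[
\|M\Phi\psi-\tilde F(z/L)\psi\|_\cK\le C/n+o(1).
\]
The shell contributes a non--negative amount to $\int\Phi|M\Phi\psi|^2$. As $|F'|\le Cn$ and $|\tilde F|\le C$, it follows that
\[
\int\Phi\,|M\Phi\psi|^2\ge\frac1L\int[F'\tilde F^2]\,|\psi|^2-C-o(1).
\]
The mean value of $(\cos z+2\cos2z)(\cos z+\cos2z)^2$ is one, so
\[
I_n=\int F'\tilde F^2\,\D z\ge\frac n4\int h^3\,\D z-C .
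\]
The function $F'\tilde F^2-I_nh^2$ has integral zero, so it is the derivative of a function in $C_c^\infty((-1,1))$. Applying \eqref{eq:T3} to it, we arrive at
\[
\int\Phi\,|M\Phi\psi|^2\ge I_n\int\Psi|\psi|^2-C-o(1).
\]
Fix $n$ so large that $c_1I_n\ge C+2$. Then (iii) holds for all large $L$.
\end{proof}

\end{document}
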